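\documentclass[reprint,amsmath,amssymb,pra,aps,floatfix]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\adj}{adj}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\Ndom}{N_{\mathrm{dom}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Nonlinear Selection of the Number of Domains at a Discontinuous\\
Quantum Phase Transition in a Spinor Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kibble-Zurek mechanism predicts how the density of defects scales with the rate of a quench, but not how many defects remain once the instability that creates them has saturated. Here we determine this number for a one-dimensional spin-1 condensate ramped from the broken-axisymmetry to the ferromagnetic phase, in the limit of slow ramps and weak noise. The metastable state decays into a dense gas of magnetic solitons. We prove that the ramp-induced drift in the size of each soliton vanishes when averaged over its phase. Within the random-phase approximation for soliton gases, which we assume, this identity fixes the whole evolution after the decay. We obtain: (1) the number of domains, which equals the number of Bogoliubov modes unstable at the moment of decay and is twice the prediction of linear theory; (2) a universal distribution for the lengths of paired domains; and (3) the population of the central Zeeman level as a function of time. None of these results contains a fitted parameter.
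\end{abstract}

\maketitle

\section{Introduction}

Symmetry breaking at a finite rate leaves defects behind, whether in the early universe~\cite{Kibble}, in superfluids~\cite{Zurek}, or in ultracold atoms~\cite{Sadler,Keesling}. The Kibble-Zurek mechanism (KZM) relates their density to a power of the quench rate~\cite{Dziarmaga}. The estimate can be refined by following the linear growth of fluctuations~\cite{Damski,Saito}. Counting the zeros of the amplified field then gives a prefactor, together with a logarithmic dependence on the noise~\cite{Lythe,Chesler}. Defects are usually counted after the growth has saturated, however, and nonlinear dynamics can change their number~\cite{Swislocki}.

Much recent work concerns first-order transitions~\cite{Qiu,SuzukiZurek,Zhang,Rottman}. Wheeler, Salman and Borgh~\cite{Wheeler} showed that the KZM extends to the discontinuous transition between the broken-axisymmetry (BA) and ferromagnetic (FM) phases of a spin-1 Bose-Einstein condensate (BEC). For a quench time $\tau_Q$, they found a decay time proportional to $\tau_Q^{1/2}$ and a number of domains $\Ndom\sim\tau_Q^{-1/4}$. The same exponents occur in binary condensates~\cite{Jiang,Jiang2}. These scaling arguments take the domains to be frozen once they appear. They give neither the coefficient of the power law nor the state that follows the decay.

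Saturated states can be described when the dynamics is integrable. For the focusing nonlinear Schr\"odinger (NLS) equation with constant coefficients, Gelash \emph{et al.}~\cite{Gelash} showed numerically that an unstable condensate relaxes to a soliton gas with the eigenvalues of the uniform state and random phases (see also Ref.~\cite{ElTovbis}). Generalised hydrodynamics describes slow changes of a coupling~\cite{BAC}. Koch \emph{et al.}~\cite{Koch} used it to follow an excited NLS field adiabatically from repulsive to attractive interactions, and the thermodynamics of magnetic solitons was obtained in Ref.~\cite{BKI}. We build on both the random-phase picture and the idea of adiabatic soliton transport.

Here we use them to carry the theory of the BA-to-FM quench through its nonlinear stage. The metastable state acquires solitons for as long as it survives. After its decay the ramp conserves their sizes, and turns each of them into two domain walls. The number of domains is therefore set by the edge of the unstable band, and not by the most amplified mode. For a linear ramp it is twice the number in the pattern that first appears.

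We also obtain the statistics of the domain lengths and the decay of the spin populations, at any conserved magnetisation. The results are asymptotic, for slow ramps and weak noise, and apply while the Zeeman shift is small compared with the spin interaction. They rest on one statistical assumption, the random-phase approximation, which we state explicitly and do not prove. We report no simulations.

\section{Results and Discussion}

\subsection{Mean-field theory near the transition}

We consider a spinor $\Psi=(\psi_1,\psi_0,\psi_{-1})^T$ on a ring of length $L$, with Hamiltonian density~\cite{KU}
\begin{equation}
H=\frac{\hbar^2}{2M}|\partial_x\Psi|^2+\frac{c_0}{2}n^2
+\frac{c_1}{2}n^2|\langle\hat{\mathbf F}\rangle|^2+qn\langle\hat F_z^2\rangle .
\end{equation}
Here $n$ is the density, with mean $n_0$, and $c_1<0<c_0+c_1$. We measure length in units of $\xi_s=\hbar/\sqrt{2M|c_1|n_0}$ and time in units of $\hbar/|c_1|n_0$, which is twice the time unit of the simulations in Ref.~\cite{Wheeler}. The quadratic Zeeman shift $Q=q/|c_1|n_0$ is ramped as $Q=-t/\tau_Q$.

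For a slow ramp, the domains form at $|Q|\ll1$ and on scales much longer than the healing lengths. The density is then uniform, and $\s=\langle\hat{\mathbf F}\rangle$ is a unit vector. Writing $s_\pm=s_x\pm is_y$ and $s_\perp=|s_\pm|$, we have $\langle\hat F_z^2\rangle=(1+s_z^2)/2$ and $|\psi_0|^2=n_0s_\perp^2/2$. In one dimension the continuity equation makes the superflow uniform, so that a translation removes it. The dynamics reduces to the Landau-Lifshitz equation~\cite{Lamacraft,KU,Fujimoto},
\begin{equation}
\partial_t\s=\s\times\left(\partial_x^2\s-Qs_z\ez\right),
\label{eq:LL}
\end{equation}
up to terms of relative order $|Q|$.

On the FM side we put $\eta=\sqrt{-Q}$. Up to a constant, the energy is
\begin{equation}
E=\frac12\int\left(|\partial_x\s|^2+\eta^2s_\perp^2\right)dx .
\label{eq:E}
\end{equation}
A domain wall has $s_z=\pm\tanh\eta x$ and constant azimuth, and its energy is $2\eta$. The metastable BA state is the uniform solution $s_z=m$, where the conserved magnetisation satisfies $0\le m<1$. Reference~\cite{Wheeler} treats $m=0$.

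\subsection{Onset of the decay}

We first need the time at which the metastable state decays. A fluctuation of $s_z$ with wavenumber $k$ obeys (see ``Appendix'')
\begin{equation}
\delta\ddot s_k=k^2(k_c^2-k^2)\,\delta s_k,\qquad
k_c^2=-(1-m^2)Q\equiv t/\tau,
\label{eq:lin}
\end{equation}
where $\tau=\tau_Q/(1-m^2)$. Modes with $|k|<k_c$ are unstable, and have been amplified by $e^{G_k}$, with
\begin{equation}
G_k=\tfrac23\,\tau|k|\,(k_c^2-k^2)^{3/2}.
\label{eq:gain}
\end{equation}
The gain is largest at $|k|=k_c/2$, where it equals $\sqrt3\,\tau k_c^4/8$.

The state decays when this maximum reaches a value $\Lambda$ set by the noise. We mark quantities at that moment by an asterisk. The edge of the unstable band is then at
\begin{equation}
k_*=\left(\frac{8\Lambda}{\sqrt3\,\tau}\right)^{1/4},\qquad
\Gamma k_*e^{2\Lambda}=\sqrt{32\pi\Lambda},
\label{eq:kstar}
\end{equation}
and $t_*=\tau k_*^2$. Here $\Gamma$ is the noise level at $k_*/2$, defined in the Appendix. Vacuum fluctuations give $\Lambda\simeq\frac18\ln\tau_Q$ as $\tau_Q\to\infty$. For thermal noise, $\Gamma\propto1/k$ and $\Lambda$ is independent of $\tau_Q$. By weak noise we mean $\Lambda\gg1$. The precise threshold used to define the decay then affects $k_*$ only at relative order $1/\Lambda$.

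The amplified field is Gaussian, with a narrow spectrum centred on $k_*/2$. By Rice's formula~\cite{Rice}, its number of zeros is
\begin{equation}
N_{\mathrm{lin}}\simeq Lk_*/2\pi .
\label{eq:Nlin}
\end{equation}
So far we have applied the usual linear analysis~\cite{Lythe,Chesler}, which reproduces the exponents of Ref.~\cite{Wheeler}. However, for $m=0$ the energy at $t_*$ is $L\eta_*^2/2$, and $N_{\mathrm{lin}}$ walls account for only a fraction $2/\pi$ of it. Since the system is isolated, the remainder must be followed into the nonlinear regime.

\subsection{Theory of soliton freeze-out}

At fixed $\eta$, Eq.~\eqref{eq:LL} is integrable~\cite{Borovik,FT,Kosevich}. It conserves the eigenvalues $u$ of the linear problem
\begin{equation}
\partial_x\phi=U\phi,\quad
U=\frac{-i\eta}{2\sin u}
\begin{pmatrix}s_z\cos u&s_-\\ s_+&-s_z\cos u\end{pmatrix}.
\label{eq:U}
\end{equation}
To find bulk properties as $L\to\infty$, we cut the ring open and embed it in the state $\s=\ez$. Each eigenvalue $u_j=\alpha_j+iy_j$, with $0\le\alpha_j<\pi$ and $y_j>0$, then represents a soliton. We define its size as
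\begin{equation}
\ell_j=2y_j/\eta ,
\end{equation}
because it carries the magnetisation of a reversed segment of that length. A soliton with $\alpha_j=\pi/2$ is at rest. Its energy, and the frequency at which its internal phase $\theta_j$ rotates, are
\begin{equation}
E_j=4\eta\tanh y_j,\qquad \omega_j=\eta^2\sech^2y_j .
\label{eq:sol}
\end{equation}
These statements hold however strongly the solitons overlap.

The uniform state consists entirely of solitons at rest (see ``Appendix''). The number per unit length with size greater than $\ell$ is
\begin{equation}
\rho_\eta(\ell)=\frac{\eta}{2\pi}\left[\sech^2(\eta\ell/2)-m^2\right]_+^{1/2},
\label{eq:rho}
\end{equation}
where $[\,\cdot\,]_+$ denotes the positive part. In particular, $\rho_\eta(0)=k_c/2\pi$. While the metastable state survives, the ramp thus creates one soliton for every pair of modes $\pm k$ that becomes unstable.

In any state, the eigenvalues change only through the explicit time dependence of $\eta$. We have exactly $\dot u_j=\dot\eta\,\partial_\eta u_j$, with the derivative taken at fixed $\s(x)$. Our central tool is the identity
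\begin{equation}
\int_0^{2\pi}\frac{d\theta_j}{2\pi}\,
\frac{\partial\ell_j}{\partial\eta}\bigg|_{\s}=0 ,
\label{eq:identity}
\end{equation}
in which all the other scattering data are held fixed. It holds for every simple eigenvalue, in the presence of arbitrary other solitons and radiation. We prove it in the Appendix by writing $\partial_\eta y_j$ as the integral of the Jacobian of a map from $(x,\theta_j)$ to a sphere. That map always has degree one, so the background drops out. Equation~\eqref{eq:identity} is the classical counterpart of the conservation of bound-state lengths in generalised hydrodynamics~\cite{BAC,Koch}.

It can be applied here because the decay is delayed. At $t_*$, the frequencies $\omega_j$ fill a band of width $k_*^2$, and
\begin{equation}
\frac{\dot\eta/\eta}{k_*^2}=\frac{1}{2t_*k_*^2}=\frac{\sqrt3}{16\Lambda}\ll1 .
\label{eq:slow}
\end{equation}
The phases are therefore fast variables. In the uniform state they are locked to one another, but the instability releases them. We make the following assumption.

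\emph{Random-phase approximation.} Saturation is followed by a transient so short compared with $t_*$ that the ramp can be treated as frozen during it. Afterwards, slow drifts and local observables can be replaced by their averages over independent, uniformly distributed phases $\theta_j$.

This is the averaging principle of classical mechanics~\cite{AKN}, applied to the random-phase state of Ref.~\cite{Gelash}. By Eq.~\eqref{eq:identity}, the averaged evolution conserves every $\ell_j$. A reflection symmetry shows that it also keeps the solitons at rest (see ``Appendix''). They continue to carry all of the reversed magnetisation, which leaves none for radiation or for new solitons. Their distribution is consequently frozen:
\begin{equation}
\rho(\ell,t)=\rho_{\eta_*}(\ell),\qquad t>t_* .
\label{eq:frozen}
\end{equation}

\subsection{Number and lengths of the domains}

As the ramp continues, $y_j=\eta\ell_j/2$ grows and the frequencies $\omega_j$ become exponentially small. For $t\gg t_*$ the texture is a nearly static array of walls. Because the gas is dense, a soliton need not correspond to a single domain, and the walls must be paired as follows.

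Take the shortest domain and record its length $d$. Remove its two walls, replacing it and its neighbours, of lengths $d'$ and $d''$, by one domain of length $d'+d''-d$. Repeat until no walls remain. We call the recorded numbers the \emph{paired lengths}. The same rule is known from the box-ball automaton~\cite{TS} and from random walks in random potentials~\cite{FLM}.

In the Appendix we solve Eq.~\eqref{eq:U} for an array of well-separated walls. It has exactly one soliton for every two walls, and the soliton sizes are the paired lengths. Equations~\eqref{eq:kstar}, \eqref{eq:rho} and \eqref{eq:frozen} now give our main result,
\begin{equation}
\Ndom\simeq\frac{Lk_*}{\pi}
=\frac{L}{\pi}\left[\frac{8(1-m^2)\Lambda}{\sqrt3\,\tau_Q}\right]^{1/4}
\simeq2N_{\mathrm{lin}} .
\label{eq:main}
\end{equation}
There is one domain for each mode that was unstable at $t_*$, including the modes whose amplitudes were still negligible. The nonlinear stage preserves the exponent $1/4$ but doubles the number of domains. The limit is approached gradually, since a fraction of order $t_*/t$ of the solitons still has $\eta\ell\lesssim1$.

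The relation $\Ndom\simeq Lk_*/\pi$ does not use the linearity of the ramp. It extends to any monotonic ramp that is slow in the sense of Eq.~\eqref{eq:slow}. At every instant the growth rate decreases with $k$ for $k>k_c/\sqrt2$, so the accumulated gain always peaks at or below $k_*/\sqrt2$. Linear theory therefore undercounts the domains by at least a factor $\sqrt2$ for all such ramps.

The same equations determine the structure of the pattern. The fraction of paired lengths that exceed $\ell$ is
\begin{equation}
P(\ell)=\left[\frac{\sech^2(\eta_*\ell/2)-m^2}{1-m^2}\right]_+^{1/2}.
\end{equation}
For $m>0$ the distribution ends at $\ell=(2/\eta_*)\arcosh(1/m)$. For $m=0$ it can be written in terms of the mean domain length $\bar\ell=L/\Ndom$ as
\begin{equation}
P(\ell)=\sech\left(\pi\ell/2\bar\ell\,\right).
\label{eq:sech}
\end{equation}
This law is independent of the quench time, the noise and the interaction strengths. It can be tested directly on images of the magnetisation.

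\subsection{Decay of the spin populations}

Equation~\eqref{eq:E} gives $\partial_\eta E|_{\s}=\eta\int s_\perp^2dx$. We can also differentiate $E$ as a sum over solitons. To first order, changes of $\alpha_j$ and the emission of radiation do not contribute (see ``Appendix''). Equations~\eqref{eq:sol} and \eqref{eq:identity} thus give the exact phase average
\begin{equation}
\Big\langle\int s_\perp^2dx\Big\rangle
=\frac4\eta\sum_j\left(\tanh y_j+y_j\sech^2y_j\right).
\label{eq:virial}
\end{equation}
We insert Eq.~\eqref{eq:frozen} and integrate by parts. With $r=\sqrt{t/t_*}>1$, the fraction of atoms in $\psi_0$ becomes
\begin{equation}
\frac{N_0}{N}=\frac{2}{\pi r}\int_0^\infty
\frac{1-y\tanh y}{\cosh^2y}
\left[\sech^2\frac yr-m^2\right]_+^{1/2}dy .
\label{eq:N0}
\end{equation}

This determines the decay curve, which Ref.~\cite{Wheeler} obtained by simulation. For $m=0$ and $r\to1$ the integral is $\pi/4-\pi/12$, so the population drops abruptly from $1/2$ to $1/3$. For $r\gg1$ the integral tends to $1/2$, and
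\begin{equation}
\frac{N_0}{N}\simeq\frac1\pi\sqrt{\frac{t_*}{t}}\qquad(m=0).
\label{eq:tail}
\end{equation}
Each wall contributes $1/\eta L$ to $N_0/N$, so Eq.~\eqref{eq:tail} agrees with Eq.~\eqref{eq:main}. An array of only $N_{\mathrm{lin}}$ walls would give half this value.

An independent check is available for $m\to1$, where Eq.~\eqref{eq:LL} becomes the focusing NLS equation with intensity $I=1-s_z$. Using $I^2=2I-s_\perp^2$ and Eq.~\eqref{eq:virial} at $r\to1$, we find
\begin{equation}
\langle I^2\rangle\simeq\frac{16}{3\eta L}\sum_jy_j^3
\simeq\frac{(1-m^2)^2}{2}\simeq2\langle I\rangle^2 .
\end{equation}
This is the known second moment of the intensity in saturated modulational instability, established numerically~\cite{AZ}, experimentally~\cite{Kraych} and from soliton-gas theory~\cite{Congy}.

\subsection{Range of validity}

The terms neglected in Eq.~\eqref{eq:LL} have relative size $|Q|$, and they act for of order $\Lambda$ precession periods. We therefore require $|Q_*|\Lambda\ll1$, which together with Eq.~\eqref{eq:slow} means
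\begin{equation}
1\ll\Lambda\ll\tau_Q^{1/3}.
\end{equation}
For vacuum noise, both inequalities follow from $\tau_Q\to\infty$. The limits are taken in the order $L\to\infty$, then slow ramp and weak noise at fixed $t/t_*$, and finally $t/t_*\gg1$. Equations~\eqref{eq:main} and \eqref{eq:sech} thus describe the window $|Q_*|\ll|Q|\ll1$.

Two arguments support the random-phase approximation, in addition to its numerical verification for the NLS equation~\cite{Gelash}. First, at fixed $\eta$ the phases advance uniformly, so time averages equal phase averages unless the $\omega_j$ are rationally dependent. Second, in the gas of Eq.~\eqref{eq:frozen} a typical soliton is localised within a length of order $1/(\eta-\eta_*)$ (see ``Appendix''). Shortly after the decay, it therefore overlaps about $t_*/(t-t_*)$ others. Even the closest of their frequencies accumulates a phase difference of order $\Lambda(t-t_*)^2/t_*^2$. This suggests that the transient lasts for no more than a fraction $\Lambda^{-1/2}$ of $t_*$. It is a consistency estimate and not a proof.

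For the noise used in Ref.~\cite{Wheeler}, Eq.~\eqref{eq:kstar} gives $\Lambda\approx12$, and the ratio in Eq.~\eqref{eq:slow} is about $0.01$. However, $|Q_*|\approx0.3$ at their $\tau_Q=1000$, and they count domains at $Q=-2.5$. Those counts lie outside our window and do not test Eq.~\eqref{eq:main}. We also do not explain the departure from the power law that they observe for slow quenches.

\section{Conclusion}

We have extended the theory of the BA-to-FM quench from scaling exponents to the nonlinear state that the transition produces. Within the random-phase approximation, the decay of the metastable state freezes a distribution of soliton sizes. This distribution fixes the number of domains at twice its linear value, and it determines their paired lengths and the spin populations. Proving the dephasing assumption, and following the domains to $|Q|\sim1$, remain open problems. Since the argument uses only Eq.~\eqref{eq:LL}, it also applies to binary condensates with nearly equal scattering lengths, in which Landau-Lifshitz multi-solitons have recently been realised~\cite{Brochier}.

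\appendix*
\section{}

\subsection{Growth of the Bogoliubov modes}

With $s_+=s_\perp e^{i\varphi}$, linearising Eq.~\eqref{eq:LL} about $s_z=m$ gives
\begin{align}
\partial_t\delta s_z&=(1-m^2)\,\partial_x^2\delta\varphi,\\
\partial_t\delta\varphi&=-(1-m^2)^{-1}\partial_x^2\delta s_z+Q\,\delta s_z .
\end{align}
Eliminating $\delta\varphi$ yields Eq.~\eqref{eq:lin}. Its coefficients differ from those of the linearised equation in Ref.~\cite{Wheeler}, where the chemical potential is held at its $Q=0$ value, but the scaling is the same.

For $k>0$, Eq.~\eqref{eq:lin} is Airy's equation in the variable $X=(k\tau)^{2/3}(k_c^2-k^2)$. Well before the transition each mode conserves its occupation $\bar n_k$. The structure factor of $s_z$ is then $S_k=\Gamma k/(k^2-k_c^2)^{1/2}$, where $\Gamma=(1-m^2)(\bar n_k+\frac12)/n_0\xi_s$. Matching to this form gives
\begin{equation}
S_k=\pi\Gamma k(k\tau)^{1/3}\left[\mathrm{Ai}^2(X)+\mathrm{Bi}^2(X)\right].
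\end{equation}
For $X\gg1$ this becomes $\Gamma ke^{2G_k}/(k_c^2-k^2)^{1/2}$. Near its maximum $G$, the gain is $G_k\simeq G[1-\frac{16}{3}(k/k_c-\frac12)^2]$. Integrating over the two peaks,
\begin{equation}
\langle\delta s_z^2\rangle=\int\frac{dk}{2\pi}S_k
\simeq\frac{\Gamma k_ce^{2G}}{\sqrt{32\pi G}} .
\end{equation}
Setting this equal to one gives Eq.~\eqref{eq:kstar}.

Reference~\cite{Wheeler} adds white noise of amplitude $\sigma=10^{-4}$ at $Q=1$, on a grid of spacing $\Delta_x=0.125$. We take $\sigma$ to be relative to $\sqrt{n_0}$. At small $k$, the Bogoliubov transformation multiplies its spectral density $2\sigma^2\Delta_x$ by $1/2k$. Hence $\Gamma k_*\simeq2\sigma^2\Delta_x$ and $\Lambda\approx12$, independently of $\tau_Q$.

\subsection{Scattering data}

We collect some standard facts~\cite{FT,Kosevich} in our normalisation. Let $w=\eta/(2\sin u)$ and $w_3=w\cos u$. Define $W=\mathrm{diag}(w,w,w_3)$ and $\hat W=(\det W)W^{-1}$. Then $U=-i\bm\sigma\cdot W\s$, and we set
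\begin{equation}
V=-i\bm\sigma\cdot\left[W(\s\times\partial_x\s)-2\hat W\s\right].
\end{equation}
Using $W\mathbf a\times W\mathbf b=\hat W(\mathbf a\times\mathbf b)$ and $4(w^2-w_3^2)=\eta^2$, one checks that $\partial_tU-\partial_xV+UV-VU=0$ is Eq.~\eqref{eq:LL} at fixed $\eta$.

Let $\s\to\ez$ rapidly as $|x|\to\infty$. For $\im u>0$, define the decaying solutions $f_\pm$ by
\begin{align}
f_+&\simeq(1,0)^Te^{-iw_3x},& x&\to+\infty,\\
f_-&\simeq(0,1)^Te^{iw_3x},& x&\to-\infty.
\end{align}
With $[\phi,\chi]=\phi_1\chi_2-\phi_2\chi_1$, the function $a(u)=[f_+,f_-]$ is analytic, $\pi$-periodic and conserved. Its zeros are the eigenvalues, at which $f_+=-b_jf_-$. The soliton phase is $\theta_j=\arg b_j$. Since $V\to2iw^2\sigma_z$ at infinity, $b_j\propto e^{-4iw^2t}$. At $\alpha_j=\pi/2$ this gives the frequency in Eq.~\eqref{eq:sol}.

As $u\to i\infty$ the matrix $U$ becomes diagonal, and as $u\to0$ a WKB expansion applies. These limits give
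\begin{align}
\ln a(i\infty)&=-\frac\eta2\int(1-s_z)\,dx,\\
\ln a(u)&=\ln a(0)+\frac{iuE}{2\eta}+O(u^2).
\end{align}
Each zero contributes a factor $\sin(u-u_j)/\sin(u-\bar u_j)$ to $a$. It follows that
\begin{align}
\int(1-s_z)\,dx&=2\sum_j\ell_j+M_{\mathrm{rad}},\label{eq:traceM}\\
E&=\sum_j\frac{4\eta\sinh2y_j}{\cosh2y_j-\cos2\alpha_j}+E_{\mathrm{rad}}.
\label{eq:traceE}
\end{align}
The radiation terms are integrals of $-\ln|a|\ge0$ along the real axis, with positive weights. They are quadratic in the reflection amplitude, so their first derivatives vanish on a pure soliton state. Equation~\eqref{eq:traceE} is also stationary in $\alpha_j$ at $\pi/2$. These are the two facts used in Eq.~\eqref{eq:virial}.

\subsection{Solitons of the broken-axisymmetry state}

For a uniform segment with $s_z=m$, the eigenvalues of the matrix $U$ are $\pm ip$, where $p^2=w^2-m^2\eta^2/4$. Hence
\begin{equation}
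a(u)=e^{-iw_3L}\left(\cos pL+\frac{imw_3}{p}\sin pL\right).
\end{equation}
For $\im u>0$, $p$ is real only on the segment $u=\pi/2+iy$ with $\sech y\ge m$.

There are no zeros off this segment. To see this, choose $\im p<0$. The ratio $p^2/w_3^2=m^2+(1-m^2)/\cos^2u$ is never negative or zero there, so $\re(p/w_3)>0$ by continuity. A zero would require $e^{2ipL}=(mw_3-p)/(mw_3+p)$. The left side has modulus greater than one, and the right side does not.

On the segment, the zeros satisfy
\begin{equation}
p\cot pL=-\frac{m\eta}{2}\tanh y,\quad
p=\frac\eta2\sqrt{\sech^2y-m^2}.
\end{equation}
There is one for each increase of $pL$ by $\pi$, which gives Eq.~\eqref{eq:rho}. Direct integration shows that, to leading order in $L$,
\begin{equation}
2\sum_j\ell_j=L(1-m),\qquad \sum_jE_j=\frac{L\eta^2}{2}(1-m^2).
\end{equation}
The solitons thus exhaust the bulk values of Eqs.~\eqref{eq:traceM} and \eqref{eq:traceE}, and radiation is only an edge effect.

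The density of zeros is the Laplacian of $(2\pi L)^{-1}\ln|a|$. Off the segment, small fluctuations change the growth rate $|\im p|$ of the solutions only slightly. Equation~\eqref{eq:rho} therefore holds, for $\ell>0$, until the fluctuations saturate.

\subsection{Deriving the invariance of the soliton sizes}

We first add one soliton to an arbitrary texture by the dressing method~\cite{ZS}. Let $u_0=\alpha+iy$, with $a_0=a(u_0)\ne0$. At $u=u_0$ define
\begin{gather}
\phi=f_++bf_-,\qquad b=|b|e^{i\theta}\ne0,\\
R_\pm=e^{\pm y}|\phi_1|^2+e^{\mp y}|\phi_2|^2,\qquad R=\sqrt{R_+R_-}.
\end{gather}
With $e^{2\delta}=R_+/R_-$ and $\beta=-i\sinh(2y)\,\phi_1\bar\phi_2/R$, set
\begin{equation}
D(u)=\begin{pmatrix}\sin(u-\alpha-i\delta)&\beta\\
-\bar\beta&\sin(u-\alpha+i\delta)\end{pmatrix}.
\end{equation}
The definitions give $R\sinh(y+\delta)=\sinh(2y)|\phi_1|^2$ and $R\sinh(y-\delta)=\sinh(2y)|\phi_2|^2$. Consequently, for any vector $\chi$,
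\begin{gather}
\det D=\sin(u-u_0)\sin(u-\bar u_0),\label{eq:det}\\
D(u_0)\chi=\frac{i\sinh2y}{R}\,[\phi,\chi]\,\phi^c,\label{eq:Du0}
\end{gather}
where $\phi^c=(-\bar\phi_2,\bar\phi_1)^T$.

The matrix $\tilde U=(\partial_xD+DU)D^{-1}$ again has the form of Eq.~\eqref{eq:U}. It has no pole at $u_0$, because $\partial_xD+DU$ annihilates $\phi$, which spans the range of $\adj D(u_0)$. It has none at $\bar u_0$, because $U$ and $D$ are invariant under $A(u)\mapsto\sigma_y\overline{A(\bar u)}\sigma_y$. Under $u\to u+\pi$ its diagonal entries are periodic and the others are antiperiodic. As $u\to\pm i\infty$ it tends to $\mp(\partial_x\delta+\eta s_z/2)\sigma_z$. By Liouville's theorem it is determined by its residue at $u=0$, and so it equals Eq.~\eqref{eq:U} for the texture
\begin{equation}
\tilde\s\cdot\bm\sigma=D(0)\,(\s\cdot\bm\sigma)\,D(0)^{-1}.
\label{eq:rot}
\end{equation}
This is a real unit vector, since $D(0)$ is a multiple of an SU(2) matrix.

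As $x\to\pm\infty$ we have $\delta\to\mp y$ and $\beta\to0$. The new decaying solutions are therefore $\tilde f_\pm=Df_\pm/\sin(u-\bar u_0)$, and
\begin{equation}
\tilde a(u)=a(u)\,\frac{\sin(u-u_0)}{\sin(u-\bar u_0)} .
\end{equation}
Equation~\eqref{eq:Du0} gives $\tilde f_+=-b\tilde f_-$ at $u_0$. We have thus added a soliton of phase $\theta$, and the other scattering data do not depend on $\theta$. Every texture with a simple eigenvalue arises in this way. Indeed, the same construction, with $\phi$ replaced by the bound state, removes the eigenvalue, and the adjugate of its dressing matrix restores it.

Next we vary $\eta$ at fixed $\tilde\s$. At an eigenvalue, variation of constants gives $\delta\tilde a=\int[\tilde f_+,\delta\tilde U\tilde f_-]\,dx$. At fixed $u$, $\eta\partial_\eta\tilde U=\tilde U$. Using Eq.~\eqref{eq:det}, the eigenvalue therefore moves according to
\begin{equation}
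\eta\,\partial_\eta u_0=-\frac{\eta\,\partial_\eta\tilde a}{\partial_u\tilde a}
=-\frac{\int[Df_+,\partial_x(Df_-)]\,dx}{ia_0\sinh2y}.
\label{eq:shift}
\end{equation}
Put $\zeta=\phi_2/\phi_1$. Then
\begin{gather}
[\phi,f_-]=a_0,\qquad[\phi,f_+]=-ba_0,\\
[\phi^c,\partial_x\phi^c]=\bar\phi_1^2\,\partial_x\bar\zeta,\qquad
\phi_1^2\,\partial_\theta\zeta=iba_0 .
\end{gather}
Substituting these and Eq.~\eqref{eq:Du0} into Eq.~\eqref{eq:shift}, we obtain
\begin{equation}
\eta\,\partial_\eta u_0=\sinh2y\int
\frac{\partial_\theta\zeta\,\partial_x\bar\zeta\;dx}
{(|\zeta|^2+e^{2y})(|\zeta|^2+e^{-2y})} .
\label{eq:drift}
\end{equation}

The quantity $\im(\partial_\theta\zeta\,\partial_x\bar\zeta)$ is the Jacobian of $(x,\theta)\mapsto\zeta$. At each $x$, $\zeta$ is a M\"obius function of $b$, and it maps the disc of radius $|b|$ to a disc on the Riemann sphere. As $x\to-\infty$, $f_+$ dominates and this disc shrinks to $\zeta=0$. As $x\to+\infty$, $f_-$ dominates and its complement shrinks to $\zeta=\infty$. The map therefore has degree one, and the integral over $x$ and $\theta$ equals
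\begin{equation}
\int\frac{d^2\zeta}{(|\zeta|^2+e^{2y})(|\zeta|^2+e^{-2y})}=\frac{2\pi y}{\sinh2y}.
\end{equation}
The phase average of $\eta\,\partial_\eta y$ is thus $y$. Since $\ell=2y/\eta$, this proves Eq.~\eqref{eq:identity}.

For the real part of the drift, consider a pure soliton state with all $\alpha_j=\pi/2$. The reflection $s_y\to-s_y$ takes a solution $\phi$ at $u$ to the solution $\sigma_z\bar\phi$ at $\pi-\bar u$. It therefore preserves $u_j$ and $|b_j|$, and sends every $\theta_j$ to $\pi-\theta_j$. It also reverses the sign of $\partial_\eta\alpha_j$. The average of $\partial_\eta\alpha_j$ over all the phases must then vanish.

\subsection{Localisation of the solitons}

In a gas of solitons, the solutions of Eq.~\eqref{eq:U} grow in space at the rate $\gamma=|\im w_3|+L^{-1}\ln|a|$. This is the inverse localisation length of the eigenfunctions. At $u=\pi/2+i\eta\ell/2$, the product form of $a$ gives
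\begin{equation}
\frac{2\gamma}{\eta}=\tanh\frac{\eta\ell}{2}
-\frac1L\sum_j\int_{|\ell-\ell_j|}^{\ell+\ell_j}\coth\frac{\eta v}{2}\,dv .
\end{equation}
At $\eta=\eta_*$ this vanishes for all the occupied sizes, since $p$ is real there. With the $\ell_j$ fixed, both terms increase strictly with $\eta$. Hence $\gamma>0$ for $t>t_*$, and $\gamma$ grows linearly in $\eta-\eta_*$ at first. The frozen distribution therefore satisfies the necessary condition $\gamma\ge0$ throughout the ramp, and its solitons are localised.

\subsection{Extracting the domain pattern}

Consider finitely many solitons at rest, with fixed sizes, and let $\eta\to\infty$. We first show that they form an array of walls. The entries of $RD(0)$ are trigonometric polynomials of degree one in $\theta$. By Eq.~\eqref{eq:rot}, each component $s_\mu(x)$ is then a ratio of trigonometric polynomials of degree two in any one phase $\theta_j$. Unless constant, it takes each value in $[-1,1]$ at most four times, so its total variation is at most $8$. Since $\partial_t\s=-\sum_j\omega_j\partial_{\theta_j}\s$, the phase average obeys
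\begin{equation}
\langle|\partial_ts_\mu(x)|\rangle\le\frac{4\eta^2}{\pi}\sum_j\sech^2\frac{\eta\ell_j}{2}.
\label{eq:static}
\end{equation}

Outside an exponentially small set of phases, the texture therefore solves the static equation up to an exponentially small error. Its energy, in units of $\eta$, is bounded by Eq.~\eqref{eq:sol}. For a static solution, $s_\perp^2\partial_x\varphi$ and $|\partial_x\s|^2-\eta^2s_\perp^2$ are independent of $x$, and finite energy makes both zero. On the scale $1/\eta$, the only limiting profiles are thus $\pm\ez$ and single walls.

We now find the eigenvalues of an array of $2K$ such walls. Let $h(x)=\int_0^xs_z\,dx'$, whose alternating maxima and minima lie at the walls. Iterating Eq.~\eqref{eq:U} in its off-diagonal part gives, up to a nonvanishing factor,
\begin{gather}
a(u)\propto\sum_{n\ge0}(-w^2)^nJ_n,\label{eq:series}\\
J_n=\int\prod_{i=1}^ns_-(x_{2i-1})s_+(x_{2i})\,e^{2iw_3\Delta_i}\,d^{2n}x .
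\end{gather}
Here $\Delta_i=h(x_{2i-1})-h(x_{2i})$, and the integral is over $x_1<\dots<x_{2n}$. Let $B_n$ be the supremum of $\sum_i\Delta_i$, and let $d_1\ge\dots\ge d_K$ be the paired lengths. We claim that
\begin{equation}
B_n=d_1+\dots+d_{\min(n,K)} .
\label{eq:Bn}
\end{equation}

For $n\ge K$ the supremum uses all the walls. For $n<K$ it uses an alternating selection of $2n$ of them, which can be chosen to avoid both walls of the shortest domain, of length $d$. Suppose that only one of these two is selected. Moving it across the short domain, to the next wall of the same type, does not lower the sum. Suppose instead that both are selected. Dropping them costs $d$, and adding another adjacent pair of unselected walls from the reduced pattern gains at least $d$. Removing the shortest domain therefore leaves $B_1,\dots,B_{K-1}$ unchanged, and $B_K=B_{K-1}+d$. Equation~\eqref{eq:Bn} follows by induction.

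Now fix $\ell>0$ and put $Z=e^{2iu}$. For $|Z|\le e^{-\eta\ell}$ we have $2iw_3=\eta$ and $-w^2=\eta^2Z$, up to exponentially small relative errors. For $n\le K$ and generic domain lengths, the optimal selection of walls is unique, and Laplace's method applies to $J_n$. Each selected wall contributes a constant phase times $\int\sech^2(\eta x)\,dx=2/\eta$, so that
\begin{equation}
|w^{2n}J_n|\simeq4^n|Z|^ne^{\eta B_n}.
\end{equation}
For $n>K$ we use $|J_n|\lesssim e^{\eta B_K}(\int s_\perp dx)^{2n}/(2n)!$, which makes those terms negligible.

On the circle $|Z|=e^{-\eta\ell}$, with $\ell$ different from every $d_n$, Eq.~\eqref{eq:series} is thus dominated by the single term that maximises $B_n-n\ell$. By Eq.~\eqref{eq:Bn}, its index is the number of paired lengths greater than $\ell$. By Rouch\'e's theorem, the same index counts the zeros inside the circle, which are the solitons of size greater than $\ell$. The array therefore has $K$ solitons of nonvanishing size, and these sizes tend to $d_1,\dots,d_K$.

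In the extended gas the solitons are localised, so only those near a given point enter Eq.~\eqref{eq:static}. We apply the correspondence to long stretches of the gas, neglecting their edges and the vanishing fraction of solitons with $\eta\ell\lesssim1$. Equation~\eqref{eq:tail}, for which the limit $L\to\infty$ is taken first, gives the same density of walls.

\smallskip
\noindent\textbf{Data availability}

\noindent No data were generated in this study.

\end{document}
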